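\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\large Global $W^{2,q}$ regularity for singular $p$-Laplacian systems\\
in a range of $p$ independent of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $N$-systems of $p$-Laplacian type, $1<p\le2$, in a bounded $C^2$ domain of $\R^n$. The known $W^{2,q}$ theorems hold in an interval of values of $p$ that shrinks to $\{2\}$ as $q\to\infty$. We find $p_0<2$, depending only on $n$, such that for $p_0\le p\le2$ the $W^{2,q}$ estimates hold up to the boundary for arbitrarily large $q$. The singular case $\mu=0$ is included. In the same range, $p$-harmonic maps have H\"older continuous second derivatives. Whether the whole range $1<p\le2$ is admissible remains open.
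\end{abstract}

\section{Introduction}
This paper deals with the integrability of the second derivatives of solutions to
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
-\nabla\cdot\big((\mu+|\nabla u|)^{p-2}\,\nabla u\big)=f&\mbox{in }\Om,\\[1ex]
u=0&\mbox{on }\partial\Om.
\end{array}\right.
\end{equation}
Here $1<p\le2$, $\mu\ge0$, the domain $\Om\subset\R^n$, $n\ge3$, is bounded and of class $C^2$, and $u$ takes values in $\R^N$, $N\ge1$.

\begin{definition}
Let $f\in W^{-1,p'}(\Om)$. A {\rm weak solution} of \eqref{sys} is a field $u\in W^{1,p}_0(\Om)$ such that
\begin{equation}\label{weak}
\int_\Om(\mu+|\nabla u|)^{p-2}\,\nabla u\cdot\nabla\phi\,dx=\int_\Om f\cdot\phi\,dx\qquad\mbox{for all }\phi\in W^{1,p}_0(\Om).
\end{equation}
\end{definition}

It exists and is unique, by strict convexity of the energy. Beir\~ao da Veiga and Crispo \cite{BC} proved that $u\in W^{2,q}(\Om)$, for $f$ in the natural Lebesgue space, provided that
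\begin{equation}\label{old}
(2-p)\,C_2(q,\Om)<1,
\end{equation}
where $C_2(q,\Om)$ is the constant in the inequality $\|D^2v\|_q\le C_2\|\Delta v\|_q$ for fields vanishing on $\partial\Om$. This constant grows like $q$. So, for a fixed $p<2$, condition \eqref{old} allows only $q$ up to about $1/(2-p)$, however smooth $f$ may be.

We remove this ceiling. Theorem \ref{main} provides one interval $[p_0,2]$ which serves for all $q$, $N$, $\mu$ and $\Om$. In particular, for a fixed $p$ in this interval and bounded $f$, the gradient is H\"older continuous in $\overline\Om$ with every exponent less than one.

As in \cite{BC}, we write the system as $\Delta u=(2-p)\,\cB(\nabla u)D^2u+\dots$, with $\cB$ of norm at most one. Condition \eqref{old} comes from using only the size of $\cB$. We use a sign as well. At a critical point of $u$, consider the trace-free part of the mean of $D^2u$ on a ball of radius $r$. For the Laplacian it does not depend on $r$. To first order in $2-p$, its norm \emph{decreases} as $r$ decreases, at a rate bounded from below in terms of $n$ (Lemma \ref{sign}). This leads to a bound for the mean oscillation of $D^2u$ in which $q$ does not appear (Theorem \ref{osc}).

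Let us recall the related literature. Mercuri, Riey and Sciunzi \cite{MRS} and Baratta, Sciunzi and Vuono \cite{BSV} obtained $W^{2,q}$ estimates for the scalar equation, again with $|p-2|$ small in terms of $q$. The same kind of restriction appears in the $C^{1,\alpha}$ estimates of \cite{PRS}, where it depends on $\alpha$, and in the bounds for $|\nabla u|^kD^2u$ of \cite{IV} (see also \cite{ISV}), where it depends on $k>0$. For the $L^2$ theory of systems we refer to \cite{CM19,BCDM}. In the plane, Iwaniec and Manfredi \cite{IM} showed that scalar $p$-harmonic functions are of class $C^2$ for $1<p<2$.

The closest works in method are the recent papers of Lee and Lee \cite{LL} and of Oh \cite{Oh}. They study the interior H\"older exponent of the gradient of scalar $p$-harmonic functions for $p>2$ close to $2$; the result of \cite{Oh} for $p<2$ is two-dimensional. The expansion in $p-2$ around harmonic quadratic polynomials is used in \cite{LL}, and the evolution of the quadratic part with the radius is followed in \cite{Oh}. For $N=1$ the integral in our Lemma \ref{sign} is the one which they bound from above. We need a positive lower bound, for vector fields, uniformly in $N$. Following the projection on harmonic quadratics through the scales is also an idea from the theory of obstacle problems \cite{ALS}. The distinction between degenerate and nondegenerate scales is standard, see \cite{ATU}, and so is the use of the sharp maximal function, see \cite{Iw}.

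\begin{remark}\rm
The natural conjecture is that Theorem \ref{main} holds for all $1<p\le2$ and all $q$. We neither prove nor disprove it. Our $p_0$ can be computed, since its choice involves no compactness argument, but it is close to $2$ and depends on $n$.
\end{remark}

\section{Notation and statement of the main results}
We write $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$ for the norms in $L^q(\Om)$ and $W^{m,q}(\Om)$. Vectors and tensors carry the Euclidean norm, and linear maps between them the operator norm $\|\cdot\|$. Constants denoted by $C$ never depend on $\mu$. For a ball $B_r$ we denote by $(w)_r$ the mean of $w$ on $B_r$, and we set
$$[w]_r=\Big(\frac1{|B_r|}\int_{B_r}|w|^2\,dx\Big)^{1/2}.$$

Throughout, $\ep=2-p$. For an $N\times n$ matrix $\xi\neq0$ and an $N$-tuple $H=(H^1,\dots,H^N)$ of symmetric $n\times n$ matrices, let
$$\big(\cB_\mu(\xi)H\big)_i=\sum_{j,k,l}\frac{\xi_{ij}\,\xi_{kl}\,H^k_{jl}}{(\mu+|\xi|)\,|\xi|}\,,\qquad\cB_\mu(0)=0.$$
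We check in the Appendix that
\begin{equation}\label{B}
\|\cB_\mu(\xi)\|\le1,\qquad
\|\cB_\mu(\xi)-\cB_\mu(\zeta)\|\le\frac{4|\xi-\zeta|}{\mu+|\zeta|},\qquad
\|\cB_\mu(\zeta)-\cB_0(\zeta)\|\le\frac{\mu}{|\zeta|}.
\end{equation}
We define
$$\cL v=\Delta v-\ep\,\cB_\mu(\nabla v)D^2v.$$
If $\mu>0$ and the weak solution belongs to $W^{2,2}(\Om)$, the chain rule gives
\begin{equation}\label{nondiv}
\cL u=-(\mu+|\nabla u|)^\ep f\quad\mbox{a.e. in }\Om.
\end{equation}
This is also true for $\mu=0$ if $u\in W^{2,2}_{loc}\cap C^1$: the chain rule applies in the open set $\{\nabla u\ne0\}$, and $D^2u=0$ a.e. in its complement.

Let $K_q$ be the best constant in
$$\|D^2v\|_{L^q(\R^n)}\le K_q\,\|\Delta v\|_{L^q(\R^n)},\qquad v\in C_0^\infty(\R^n;\R^N).$$
Then $K_2=1$, and $K_q\le C_2(q,\Om)$ for every $\Om$, by translation and dilation. Moreover $K_q$ is bounded independently of $N$, because the Calder\'on--Zygmund theorem holds for functions with values in a Hilbert space \cite[Ch.~II]{St}. As in \cite{BC}, we set
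$$r(q)=\frac{nq}{n(p-1)+q(2-p)}\quad\mbox{if }2\le q<n,\qquad r(q)=q\quad\mbox{if }q>n.$$

\begin{theorem}\label{main}
There is $p_0=p_0(n)\in(1,2)$ with the following property. Let $1<p\le2$, $2\le q<\infty$, $q\ne n$, and assume that
$$\mbox{\rm(a)}\quad p\ge p_0,\qquad\mbox{or}\qquad\mbox{\rm(b)}\quad(2-p)K_q<1.$$
Let $\mu\ge0$ and $f\in L^{r(q)}(\Om)$. Then the weak solution of \eqref{sys} belongs to $W^{2,q}(\Om)$, and
\begin{equation}\label{est}
\|u\|_{2,q}\le C\Big(\mu^{2-p}\|f\|_q+\|f\|_{r(q)}^{\frac1{p-1}}\Big),\qquad C=C(n,N,p,q,\Om).
\end{equation}
\end{theorem}

Case (a) is the main result. Case (b) contains the theorem of \cite{BC}, with a condition that no longer involves $\Om$.

\begin{corollary}\label{cor1}
Let $p_0\le p<2$ and $\mu\ge0$. If $f\in L^q(\Om)$ with $n<q<\infty$, then $u\in C^{1,1-n/q}(\overline\Om)$. If $f\in L^\infty(\Om)$, then $u\in W^{2,q}(\Om)\cap C^{1,\alpha}(\overline\Om)$ for all $q<\infty$ and $\alpha<1$, and $D^2u\in BMO_{loc}(\Om)$.
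\end{corollary}

\begin{corollary}\label{cor2}
There is $\beta_0=\beta_0(n)>0$ such that, for $p_0\le p<2$, every local weak solution of $\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0$ with values in $\R^N$ belongs to $C^{2,\beta}_{loc}$, where $\beta=\beta_0(2-p)$.
\end{corollary}

Since $K_2=1$, the convexity assumption made in \cite{BC} for $q=2$ can be dropped.

\begin{corollary}\label{cor3}
For every $1<p\le2$, $\mu\ge0$ and $f\in L^{r(2)}(\Om)$, one has $u\in W^{2,2}(\Om)$.
\end{corollary}

\begin{remark}\rm
The interval in (a) cannot be extended beyond $2$. For $p>2$ and $\mu=0$, the function $1-|x|^{p'}$ solves \eqref{sys} in the unit ball with constant $f$, and it is not in $W^{2,q}$ for $q\ge n(p-1)/(p-2)$. The order $2-p$ of the exponent in Corollary \ref{cor2} is optimal, because the sharp planar exponent of \cite{IM} is $\frac12(2-p)+O((2-p)^2)$.
\end{remark}

\section{Proof of Theorem \ref{main}. The case $\mu>0$, $f$ bounded}
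The main tool is the following estimate, proved in Section \ref{secosc}.

\begin{theorem}\label{osc}
There are positive constants $\ep_0,\beta_0,C$, depending only on $n$, with the following property. Let $0<\ep\le\ep_0$, $0\le\beta\le\beta_0\ep$, $\mu\ge0$ and $v\in W^{2,2}(B_R;\R^N)$. Put
$$\Lambda=[D^2v]_R+\frac1\ep\,\sup_{0<\rho\le R}\Big(\frac R\rho\Big)^\beta[\cL v]_\rho\,,$$
all balls being concentric. Then
\begin{equation}\label{oscest}
\big[D^2v-(D^2v)_r\big]_r\le C\,\Big(\frac rR\Big)^\beta\Lambda\qquad\mbox{for }0<r\le R.
\end{equation}
\end{theorem}

We fix $p_0=p_0(n)\in(1,2)$ so that $2-p_0\le\ep_0$ and $(2-p_0)K_{2n}<1$ for all $N$. In the rest of this section (a) or (b) is assumed. We put $\vartheta=0$ if (b) holds, and $\vartheta=1$ otherwise. In the latter case $q>2$ and $0<\ep\le\ep_0$.

\begin{lemma}\label{local}
Let $\lambda=3\sqrt n$ and $v\in W^{2,q}(B_{\lambda R})$. Then
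$$\|D^2v\|_{L^q(B_R)}\le C\|\cL v\|_{L^q(B_{\lambda R})}+C_R\big(\|v\|_{W^{1,q}(B_{\lambda R})}+\vartheta\|D^2v\|_{L^2(B_{\lambda R})}\big),$$
where $C$ does not depend on $R$, and neither constant depends on $\mu$.
\end{lemma}

\begin{proof}
Suppose that (b) holds, and let $\eta\in C_0^\infty(B_{\lambda R})$, $0\le\eta\le1$, be equal to one on $B_R$. Apply the definition of $K_q$ to $\eta v$ and use $|\Delta v|\le\ep|D^2v|+|\cL v|$. With all norms taken on $B_{\lambda R}$, we get
$$\|\eta D^2v\|_{L^q}\le\ep K_q\|\eta D^2v\|_{L^q}+K_q\|\cL v\|_{L^q}+C_R\|v\|_{W^{1,q}},$$
and the first term on the right is absorbed.

Suppose now that $\vartheta=1$. Let $Q$ be a cube circumscribed to $B_R$. For $x\in Q$ let $w^\#(x)$ be the supremum of the mean oscillations of $w$ over the subcubes of $Q$ containing $x$. The local Fefferman--Stein inequality (see \cite[Ch.~6]{GM}) states that
$$\|w-w_Q\|_{L^q(Q)}\le C\|w^\#\|_{L^q(Q)},$$
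where $w_Q$ is the mean of $w$ on $Q$. A subcube of diameter $r$ containing $x$ lies in $\overline{B_r(x)}$ and has comparable measure. Hence Theorem \ref{osc}, with $\beta=0$, in the ball $B_{2\sqrt nR}(x)\subset B_{\lambda R}$, gives
$$(D^2v)^\#(x)\le C\,[D^2v]_{\lambda R}+\frac C\ep\,\Big(\mathcal M\big(|\cL v|^2\chi_{B_{\lambda R}}\big)(x)\Big)^{1/2}.$$
Here $\mathcal M$ is the Hardy--Littlewood maximal operator. It is bounded in $L^{q/2}$, since $q>2$, and the lemma follows.
\end{proof}

Next we reduce boundary points to interior ones. Let $u\in W^{2,s}(\Om)\cap W_0^{1,s}(\Om)$, $s\ge2$, and $x_0\in\partial\Om$. The operator $\cL$ commutes with rigid motions of $\R^n$, including reflections, and $\cL(-v)=-\cL v$. So we may assume that $x_0=0$ and that, near this point, $\Om=\{x_n>\gamma(x')\}$ with $\gamma(0)=0$, $\nabla\gamma(0)=0$. Put $\Phi(y)=(y',y_n+\gamma(y'))$. For small $\rho$, uniformly in $x_0$, we have $|D\Phi-I|\le C\rho$ and $|D^2\Phi|\le C$ in $B_\rho$, and
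$$\Om\cap B_{\rho/2}\subset\Phi(B_\rho^+)\subset\Om\cap B_{2\rho}.$$
In the half ball $B_\rho^+$ the field $v=u\circ\Phi$ satisfies
$$|\nabla v-(\nabla u)\circ\Phi|\le C\rho|\nabla v|,\qquad|D^2v-(D^2u)\circ\Phi|\le C\rho|D^2v|+C|\nabla v|.$$
By \eqref{B}, the first inequality implies $\|\cB_\mu((\nabla u)\circ\Phi)-\cB_\mu(\nabla v)\|\le C\rho$. Extend $v$ as an odd function of $y_n$, and let $F$ be the even extension of $|\cL u|\circ\Phi$. Then $v\in W^{2,s}(B_\rho)$, and by the symmetries of $\cL$,
\begin{equation}\label{flat}
|\cL v|\le C\rho\,|D^2v|+C|\nabla v|+F\quad\mbox{a.e. in }B_\rho.
\end{equation}

\begin{proposition}\label{apriori}
Every $u\in W^{2,q}(\Om)\cap W^{1,q}_0(\Om)$ satisfies
$$\|u\|_{2,q}\le C\big(\|\cL u\|_q+\|\nabla u\|_p\big).$$
\end{proposition}

\begin{proof}
Put $Z=\|\cL u\|_q+\|u\|_{1,q}+\vartheta\|D^2u\|_2$. For $x_0\in\partial\Om$ and small $R$, Lemma \ref{local} and \eqref{flat} with $\rho=\lambda R$ give
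$$\|D^2u\|_{L^q(\Om\cap B_{R/2}(x_0))}\le CR\,\|D^2u\|_{L^q(\Om\cap B_{2\lambda R}(x_0))}+C_RZ.$$
Let $x_0$ run over a maximal $R/4$-separated subset of $\partial\Om$. The balls $B_{R/2}(x_0)$ cover the points at distance less than $R/4$ from $\partial\Om$, and the overlap of the balls $B_{2\lambda R}(x_0)$ is bounded in terms of $n$. The rest of $\Om$ is covered by finitely many interior balls to which Lemma \ref{local} applies directly. Summing the $q$-th powers we obtain $\|D^2u\|_q\le CR\|D^2u\|_q+C_RZ$. Fixing $R$ small, we get $\|u\|_{2,q}\le CZ$.

For $q=2$ condition (b) always holds. Thus $\|D^2u\|_2\le C(\|\cL u\|_2+\|u\|_{1,2})$, and the last term of $Z$ may be omitted for every $q$. Finally we use the inequality $\|u\|_{1,q}\le\delta\|u\|_{2,q}+C_\delta\|\nabla u\|_p$ with $\delta$ small.
\end{proof}

To apply this estimate we need the following qualitative fact.

\begin{lemma}\label{qual}
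If $\mu>0$ and $f\in L^\infty(\Om)$, the weak solution belongs to $W^{2,q}(\Om)$.
\end{lemma}

\begin{proof}
Cianchi and Maz'ya \cite{CM14} proved the following. Let $a>0$ be a monotone $C^1$ function on $(0,\infty)$, with $-1<\inf ta'/a\le\sup ta'/a<\infty$. If $n\ge3$, $\Om$ is of class $C^2$ and $f$ is bounded, then the solution of the Dirichlet problem for the system $-\nabla\cdot(a(|\nabla u|)\nabla u)=f$ has a bounded gradient. Hence $|\nabla u|\le L$ for some $L$. So $u$ also solves the system with the field $\xi\mapsto(\mu+\min\{|\xi|,L\})^{p-2}\xi$, which is Lipschitz continuous and strongly monotone. For such systems the classical method of difference quotients gives $u\in W^{2,2}(\Om)$, see \cite[Ch.~8]{Gi}. By \eqref{nondiv}, $\cL u$ is bounded.

Fix a point of $\overline\Om$, and take it as the origin. Let $v=u$ if it is an interior point, and let $v$ be the field in \eqref{flat} otherwise. Then $v$ is Lipschitz continuous, and for all small $\rho$
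\begin{equation}\label{flat2}
v\in W^{2,2}(B_\rho),\qquad|\cL v|\le C\rho|D^2v|+c\quad\mbox{in }B_\rho,
\end{equation}
with a constant $c$ that may depend on $u$.

We use a linear remark. Let $\cA$ be a constant linear map with $\|\cA\|<1$. The symbol of $\Delta-\cA D^2$ is invertible away from the origin. By Mikhlin's theorem, $T=D^2(\Delta-\cA D^2)^{-1}$ is bounded in $L^s(\R^n)$ for $1<s<\infty$. Suppose that $s\ge2$ and
$$|\Delta v-\cA D^2v|\le\kappa|D^2v|+c\ \mbox{ in }B_\rho,\qquad\kappa\max\{\|T\|_{L^2\to L^2},\|T\|_{L^s\to L^s}\}<1.$$
Then $v\in W^{2,s}_{loc}(B_\rho)$. Indeed, for a cut-off function $\eta$ put $h=(\Delta-\cA D^2)(\eta v)\in L^2(\R^n)$. We have $D^2(\eta v)=Th$ and $|h|\le\kappa|Th|+c'\chi_{B_\rho}$. Thus $h=\cA_1(x)Th+h_1$, with $\cA_1$ measurable, $\|\cA_1(x)\|\le\kappa$, and $h_1\in L^2\cap L^s$. The Neumann series for $h$ converges in both spaces, so $h\in L^s$.

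First take $\cA=0$ and $\kappa=\ep+C\rho$. The remark and \eqref{flat2} show that $v\in W^{2,s}$ near the origin whenever $\ep K_s<1$. This settles case (b). In case (a) we may take $s=2n$, so $\nabla v$ is continuous near the origin. Since $\mu>0$, so is $\cB_\mu(\nabla v)$. We now apply the remark with $\cA=\ep\cB_\mu(\nabla v(0))$ and $s=q$; this is possible because $\kappa\to0$ as $\rho\to0$. A finite covering of $\overline\Om$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\mu>0$ and bounded $f$]
By Lemma \ref{qual}, $X=\|u\|_{2,q}$ is finite. Put
$$Z=\mu^\ep\|f\|_q+X^\ep\|f\|_{r(q)}.$$
If $q<n$, then $\ep/q^*+1/r(q)=1/q$, where $q^*=nq/(n-q)$. If $q>n$, then $\|\nabla u\|_\infty\le CX$. In both cases \eqref{nondiv} and the inequalities of H\"older and Sobolev give $\|\cL u\|_q\le CZ$. By H\"older's inequality and \eqref{weak} with $\phi=u$,
$$\|\nabla u\|_p^2\le\big\|\mu+|\nabla u|\big\|_p^{\ep}\int_\Om(\mu+|\nabla u|)^{-\ep}|\nabla u|^2\,dx\le C(\mu^\ep+X^\ep)\|f\|_q\,X\le CZX.$$
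Proposition \ref{apriori} yields $X\le C(Z+\sqrt{ZX})$, that is, $X\le CZ$. Since $1-\ep=p-1$, Young's inequality gives \eqref{est}.
\end{proof}

\section{Proof of Theorem \ref{main}. The general case}
Let $\mu\ge0$ and $f\in L^{r(q)}(\Om)$. Put $\mu_k=\mu+1/k$ and $f_k=f\chi_{\{|f|\le k\}}$, and let $u_k$ be the corresponding solutions. They satisfy \eqref{est} with a constant independent of $k$. Hence a subsequence converges to some field $u$ weakly in $W^{2,q}(\Om)$ and strongly in $W_0^{1,2}(\Om)$, with $\nabla u_k\to\nabla u$ a.e. The fields $(\mu_k+|\nabla u_k|)^{p-2}\nabla u_k$ are bounded in $L^{p'}(\Om)$ and converge a.e., so they converge weakly to $(\mu+|\nabla u|)^{p-2}\nabla u$. Therefore $u$ is the weak solution of \eqref{sys}. Estimate \eqref{est} follows by lower semicontinuity.\qed

\medskip
Corollary \ref{cor3} is case (b) with $q=2$. The global statements of Corollary \ref{cor1} follow from case (a) and Morrey's embedding. If $f$ is bounded, then $\cL u$ is bounded by \eqref{nondiv}, and Theorem \ref{osc} with $\beta=0$ gives $D^2u\in BMO_{loc}$.

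For Corollary \ref{cor2}, we recall from Acerbi and Fusco \cite{AF} that $p$-harmonic maps with $1<p<2$ belong to $C^1\cap W^{2,2}_{loc}$. Hence $\cL u=0$ a.e. We apply Theorem \ref{osc} with $\beta=\beta_0\ep$ at every center, and conclude by Campanato's characterization of H\"older spaces.

\section{The oscillation theorem. Proof and remarks}\label{secosc}
In this section all constants depend only on $n$. The linear estimates we use are $L^2$ estimates, applied to each component and then summed, so $N$ plays no role.

We write $\omega=x/|x|$, and denote by $\langle\cdot\rangle$ the mean over the unit sphere. Let $A=(A^1,\dots,A^N)$ be an $N$-tuple of symmetric matrices. We denote by $Ax$ the $N\times n$ matrix with rows $A^ix$, which is the gradient of the quadratic map with Hessian $A$. We set
$$g_A(x)=\cB_0(Ax)A.$$
This field is homogeneous of degree zero in $x$, and $|g_A|\le|A|$. The sign mentioned in the Introduction is the following; the proof is in the Appendix.

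\begin{lemma}\label{sign}
If $\tr A^i=0$ for all $i$, then
$$\sum_{i=1}^N\big\langle(\omega\cdot A^i\omega)\,g_A^i(\omega)\big\rangle\ge\frac{2\,|A|^2}{n^3(n+2)}.$$
\end{lemma}

Fix a radial, radially nonincreasing function $\vp\in C_0^\infty(B_1)$ with $\vp\ge0$ and $\int\vp=1$, and let $\vp_r=r^{-n}\vp(\cdot/r)$. For $v\in W^{2,2}(B_R)$ and $r\le R$ define
$$\xi(r)=\int\vp_r\nabla v\,dx,\qquad H(r)=\int\vp_rD^2v\,dx,\qquad A^i(r)=H^i(r)-\frac{\tr H^i(r)}n\,I,$$
$$a(r)=|A(r)|,\qquad E(r)=[D^2v-H(r)]_r,\qquad s(r)=\frac{\mu+|\xi(r)|}r.$$
The system is degenerate at the scale $r$ when $s(r)$ is small compared with $a(r)$.

Let $\psi_r\in C_0^\infty(B_r)$ be the radial function with $\nabla\psi_r=-x\vp_r$. Then $r\partial_r\vp_r=\Delta\psi_r$ and $D^2\psi_r=-\vp_rI-(x\cdot\nabla\vp_r)\,\omega\otimes\omega$. Integration by parts gives
\begin{equation}\label{ode}
r\frac{d\xi}{dr}=\int\vp_r\,\Delta v\otimes x\,dx,\qquad
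r\frac{dA^i}{dr}=\int(-x\cdot\nabla\vp_r)\Big(\omega\otimes\omega-\frac In\Big)\Delta v^i\,dx.
\end{equation}
The weight $-x\cdot\nabla\vp_r$ is radial and nonnegative, and its integral is $n$.

\begin{lemma}\label{step}
There are $\sigma\in(0,\frac1{16}]$, $c\in(0,1)$, $C_0\ge1$ and $\ep_1>0$ with the following property. Let $0<\ep\le\ep_1$, $\Lambda>0$ and $[\cL v]_r\le\ep\Lambda$. Denote by $a,E,s$ the values at the radius $r$, by $a',E',s'$ those at the radius $\sigma r$, and put $Y=a+E+\Lambda$. Then
\begin{align}
&a'\le a+C_0\ep Y,\qquad s'\ge16s-C_0\ep Y,\label{s1}\\
&E'\le\tfrac14E+C_0\ep\big(\Lambda+Y\min\{1,Y/s\}\big),\label{s2}\\
&a'\le(1-c\ep)\,a+C_0\ep\,(E+s+\Lambda).\label{s3}
\end{align}
\end{lemma}

\begin{proof}
Replacing $v$ by $r^{-2}v(r\,\cdot)$ and $\mu$ by $\mu/r$, we may assume $r=1$. We omit the argument $1$ in $\xi,H,A$, and we decrease $\ep_1$ finitely many times. By \eqref{B}, $[\Delta v]_1\le\ep([D^2v]_1+\Lambda)$. Also $|H-A|\le C[\Delta v]_1$ and $[D^2v]_1\le a+E+|H-A|$. For small $\ep$ it follows that
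\begin{equation}\label{size}
[D^2v]_1\le2Y,\qquad[\Delta v]_1\le3\ep Y,\qquad|H-A|\le C\ep Y.
\end{equation}

\emph{Proof of \eqref{s2}.} Let $z=\ep\cB_\mu(\xi)H$, a constant vector. We have
$$\Delta v-z=\ep\cB_\mu(\nabla v)(D^2v-H)+\ep\big(\cB_\mu(\nabla v)-\cB_\mu(\xi)\big)H+\cL v.$$
By \eqref{size} and Poincar\'e's inequality, $|H|+[\nabla v-\xi]_1\le CY$. Thus \eqref{B} gives
\begin{equation}\label{lap}
[\Delta v-z]_1\le\ep E+C\ep Y\min\{1,Y/s\}+\ep\Lambda.
\end{equation}
Let $w\in W^{2,2}(B_1)\cap W_0^{1,2}(B_1)$ solve $\Delta w=\Delta v-z$, so that $[D^2w]_1\le C[\Delta v-z]_1$. The field $h=D^2(v-w)-H$ is harmonic. Hence $|h-h(0)|\le C\sigma[h]_1$ in $B_\sigma$, for $\sigma\le\frac12$. Moreover $E(\sigma)\le C[D^2v-U]_\sigma$ for every constant tensor $U$. Taking $U=H+h(0)$ we find
$$E(\sigma)\le C_1\sigma E+C_1\sigma^{-n/2}[\Delta v-z]_1,$$
with $C_1$ independent of $\sigma$. We fix $\sigma\le\frac1{16}$ such that $C_1\sigma\le\frac18$. If $C_1\sigma^{-n/2}\ep\le\frac18$, then \eqref{lap} gives \eqref{s2}.

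\emph{Proof of \eqref{s1}.} Integrating \eqref{ode} from $\sigma$ to $1$, we get $|\xi(\sigma)-\xi|\le C[\Delta v]_1$ and
\begin{equation}\label{Astep}
A^i(\sigma)=A^i-\int_{B_1}m(|x|)\Big(\omega\otimes\omega-\frac In\Big)\Delta v^i\,dx,
\end{equation}
where $0\le m\le C$ and $\int_{B_1}m\,dx=n\log(1/\sigma)\ge1$. Now \eqref{s1} follows from \eqref{size}.

\emph{Proof of \eqref{s3}.} If $a=0$, this is contained in \eqref{s1}. Let $a>0$, and put
$$E_*=[D^2v-A]_1\le E+C\ep Y.$$
We write $\Delta v=\ep g_A+G$, where
$$G=\ep\cB_\mu(\nabla v)(D^2v-A)+\ep\big(\cB_\mu(\nabla v)-\cB_0(Ax)\big)A+\cL v.$$
Let $d=\mu+|\nabla v-Ax|$. The $\vp$-mean of $\nabla v-Ax$ is $\xi$, so $[d]_1\le s+CE_*$ by Poincar\'e's inequality. By \eqref{B},
$$\|\cB_\mu(\nabla v)-\cB_0(Ax)\|\le\min\{2,\,4d/|Ax|\}\le3\,(d/|Ax|)^{1/2}.$$
The matrix $\sum_i(A^i)^2$ has trace $a^2$. If $e$ is a unit eigenvector for its largest eigenvalue, then $|Ax|\ge a|x\cdot e|/\sqrt n$. Since $|x\cdot e|^{-2/3}$ is integrable in $B_1$, H\"older's inequality with exponents $4$ and $4/3$ gives
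$$\int_{B_1}(d/|Ax|)^{1/2}dx\le C\,\big((s+E_*)/a\big)^{1/2}.$$
Consequently
\begin{equation}\label{G}
\int_{B_1}|G|\,dx\le C\ep\Big(E_*+\sqrt{a(s+E_*)}+\Lambda\Big).
\end{equation}
Let $W^i=\int_{B_1}m\,(\omega\otimes\omega-I/n)\,g_A^i\,dx$. Then $|W|\le Ca$, and Lemma \ref{sign} gives $A\cdot W\ge4ca^2$, with $c=1/(2n^3(n+2))$. Therefore, for small $\ep$,
$$|A-\ep W|^2\le(1-8c\ep+C\ep^2)\,a^2\le(1-3c\ep)^2a^2.$$
From \eqref{Astep}, \eqref{G} and Young's inequality we obtain
$$a'\le(1-2c\ep)\,a+C\ep\,(E_*+s+\Lambda).$$
We insert the bound for $E_*$. The resulting term $C\ep^2a$ is at most $c\ep a$ for small $\ep$, and \eqref{s3} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
We may assume $0<\Lambda<\infty$. Let $\beta_0=c/(4\log(1/\sigma))$ and $\tau=\sigma^\beta$, so that
$$1\ge\tau\ge1-c\ep/4\ge3/4.$$
Put $r_k=\sigma^kR$ and $\Lambda_k=\tau^k\Lambda$. Let $a_k,E_k,s_k$ be the values at $r_k$, and $Y_k=a_k+E_k+\Lambda_k$. Since $[\cL v]_{r_k}\le\ep\Lambda_k$, Lemma \ref{step} applies at each step. Choose $L=L(n)\ge1$ with $a_0,E_0\le L\Lambda$, and set
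$$L'=\frac{16C_0L}c,\qquad\kappa=\frac c{2C_0},\qquad\ep_0=\min\Big\{\ep_1,\ \frac L{12C_0L'},\ \frac\kappa{C_0},\ \frac1{3C_0}\Big\}.$$
Let $j$ be the first index such that $s_j>\kappa Y_j$, and $j=\infty$ if there is none.

\emph{Degenerate scales.} For $k<j$ we have $s_k\le\kappa Y_k$. Then \eqref{s3} and \eqref{s2} give
$$a_{k+1}\le\Big(1-\frac{c\ep}2\Big)a_k+2C_0\ep(E_k+\Lambda_k),\qquad E_{k+1}\le\frac14E_k+2C_0\ep Y_k.$$
Suppose that $a_k\le L'\Lambda_k$ and $E_k\le L\Lambda_k$, as is true for $k=0$. Then $Y_k\le3L'\Lambda_k$, and
\begin{align*}
a_{k+1}&\le\Big(\big(1-\tfrac{c\ep}2\big)L'+4C_0\ep L\Big)\Lambda_k=\big(1-\tfrac{c\ep}4\big)L'\Lambda_k\le L'\Lambda_{k+1},\\
E_{k+1}&\le\big(\tfrac14L+6C_0\ep L'\big)\Lambda_k\le\tfrac34L\Lambda_k\le L\Lambda_{k+1}.
\end{align*}
By induction, $Y_k\le3L'\Lambda_k$ for all $k\le j$.

\emph{Nondegenerate scales.} By \eqref{s1} and \eqref{s2}, we always have $Y_{k+1}\le(1+3C_0\ep)Y_k\le2Y_k$. If $s_k>\kappa Y_k$, then \eqref{s1} gives $s_{k+1}\ge(16-C_0\ep/\kappa)s_k\ge8s_k$. So the inequality $s_k>\kappa Y_k$ persists for all $k\ge j$, and $Y_k^2/s_k$ is at least halved at each of these steps. Hence
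$$\frac{Y_k^2}{s_k}\le2^{j-k}\,\frac{Y_j}\kappa\le\frac{3L'}\kappa\,\Lambda_k\qquad\mbox{for }k\ge j.$$

In both regimes $Y_k\min\{1,Y_k/s_k\}\le C\Lambda_k$. Therefore \eqref{s2} gives $E_{k+1}\le\frac14E_k+C\Lambda_k$ for all $k$. Since $\tau\ge\frac34$, we conclude that $E_k\le C\Lambda_k$. For $r_{k+1}<r\le r_k$, the left-hand side of \eqref{oscest} is at most $\sigma^{-n/2}E_k$, and $\Lambda_k\le\tau^{-1}(r/R)^\beta\Lambda$. This proves \eqref{oscest}.
\end{proof}

\begin{remark}\rm
Without Lemma \ref{sign} one has only \eqref{s1}, which allows $a_k$ to grow like $(1+C\ep)^k$ along the degenerate scales. This is the loss behind conditions of the type \eqref{old}. For $p>2$ the first order term has the opposite sign, and the loss is real.
\end{remark}

\section{Appendix}
\begin{proof}[Proof of \eqref{B}]
For $\xi\ne0$, the vector $\cB_\mu(\xi)H$ is a contraction of $H$ with the tensor
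$$\Theta_\mu(\xi)=\frac{\xi}{\mu+|\xi|}\otimes\frac\xi{|\xi|}.$$
By the Cauchy--Schwarz inequality it is enough to estimate the Euclidean norms of the corresponding tensors. The first and third inequalities are then immediate, and so is the second if $\xi=0$ or $\zeta=0$. Otherwise the second one follows from
$$\Big|\frac\xi{\mu+|\xi|}-\frac\zeta{\mu+|\zeta|}\Big|\le\frac{2|\xi-\zeta|}{\mu+|\zeta|},\qquad
\frac{|\zeta|}{\mu+|\zeta|}\,\Big|\frac\xi{|\xi|}-\frac\zeta{|\zeta|}\Big|\le\frac{2|\xi-\zeta|}{\mu+|\zeta|}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{sign}]
By homogeneity we may assume $|A|=1$. The matrix $S=\sum_i(A^i)^2$ is nonnegative and $\tr S=1$. Put
$$Q=x\cdot Sx,\qquad b_i=A^ix\cdot Sx,\qquad D=|Sx|^2+\sum_iA^ix\cdot SA^ix.$$
Then $Q=\sum_i|A^ix|^2$, $0<Q\le|x|^2$ a.e., and $g_A^i=b_i/Q$. The Cauchy--Schwarz inequality, for the Euclidean product and for the product defined by $S$, gives
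$$|b|^2\le Q\,|Sx|^2,\qquad|b|^2\le Q\sum_iA^ix\cdot SA^ix.$$
Hence the quartic form $P=QD-2|b|^2$ is nonnegative.

Let $\mathbb E$ denote integration against the standard Gaussian measure on $\R^n$. Since $\tr A^i=0$, integration by parts gives $\mathbb E[(x\cdot A^ix)\phi]=\mathbb E[A^ix\cdot\nabla\phi]$ for smooth $\phi$ with polynomially bounded gradient. We take $\phi=b_i/(Q+t)$ with $t>0$, and note that
$$\sum_iA^ix\cdot\nabla b_i=D,\qquad A^ix\cdot\nabla Q=2b_i.$$
This yields
$$\sum_i\mathbb E\Big[(x\cdot A^ix)\frac{b_i}{Q+t}\Big]=\mathbb E\Big[\frac{(Q+t)D-2|b|^2}{(Q+t)^2}\Big]\ge\mathbb E\Big[\frac P{(|x|^2+t)^2}\Big].$$
Let $t\to0$, by dominated convergence. Passing to polar coordinates, and using $\mathbb E|x|^2=n$ and $\mathbb E|x|^4=n(n+2)$, we get
\begin{equation}\label{gauss}
n\sum_i\big\langle(\omega\cdot A^i\omega)\,g_A^i\big\rangle\ge\langle P\rangle=\frac{\mathbb E[P]}{n(n+2)}.
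\end{equation}
It remains to compute $\mathbb E[P]$. For any two matrices $U,V$,
$$\mathbb E[(x\cdot Ux)(x\cdot Vx)]=\tr U\,\tr V+\tr(UV)+\tr(UV^T).$$
With $T=\sum_i\tr(A^iSA^iS)$, this gives
$$\mathbb E[QD]=2\tr S^2+2\tr S^3+2T,\qquad\mathbb E|b|^2=\sum_i(\tr A^iS)^2+\tr S^3+T.$$
Since $\tr A^iS=\tr A^i(S-I/n)$ and $\sum_i|A^i|^2=1$, we conclude that
$$\mathbb E[P]=2|S|^2-2\sum_i(\tr A^iS)^2\ge2|S|^2-2\Big|S-\frac In\Big|^2=\frac2n.$$
Together with \eqref{gauss}, this proves the lemma.
\end{proof}

\end{document}
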